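\documentclass[twocolumn,prl,aps,amsmath,amssymb]{revtex4}

\newcommand{\Ptorus}{P^{\rm T}}
\newcommand{\NT}{N_{\rm T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fin}{\hfill$\square$}

\begin{document}

\title{Amphibious States Are Generic in the
Quasi-Periodically Modulated Kicked Rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that tori are flooded in the quasi-periodically modulated kicked
rotor, where Ishikawa, Tanaka, and Shudo [arXiv:1005.4467] found numerical
evidence of amphibious states. For every modulation strength outside a
countable set, however weak, a Baire generic choice of the frequencies and
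the kinetic energy makes the time-averaged torus weight of every state
exactly equal to the phase-space fraction of the torus region. The drive
is a plain sum of cosines and may vanish on the tori. With the kinetic
energy fixed, the same value is approached for almost every frequency as
the modulation becomes strong.
\end{abstract}

\maketitle

The {\it semiclassical eigenfunction hypothesis} assigns each eigenstate
of a mixed system to a torus or to a chaotic sea~\cite{Percival}.
Dynamical tunneling couples the two classes at any nonzero
$\hbar$~\cite{ShudoReview}. The coupling is usually exponentially weak,
and yet it can erase the classification: Hufnagel {\it et al.}\ found
{\it amphibious eigenstates}, which cover islands and sea
alike~\cite{Hufnagel}.

B\"acker {\it et al.}\ explained this ``flooding'' by comparing the
lifetime of a torus with the Heisenberg time of the sea~\cite{Baecker},
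and random matrix models describe it quantitatively~\cite{RMT}. Noise
applied to the sea also drains the tori~\cite{Noise}. Ishikawa, Tanaka,
and Shudo (ITS) replaced the noise by a quasi-periodic modulation, which
acts as additional degrees of freedom~\cite{CGS}. They observed that
tunneling is restored around the Anderson transition of the sea, and
conjectured that {\em amphibious states are common in systems with many
degrees of freedom}~\cite{ITS}. They also pointed out that no sufficient
condition for such states was available.

The closest rigorous results known to us need more freedom in the drive.
Eliasson proved generic unique ergodicity for quasi-periodic $SO(3)$
systems near constants, with perturbations taken from a whole function
space~\cite{Eliasson}. Uniform exploration of an $N$-dimensional Hilbert
space has been proved for discontinuous Fibonacci drives, and for
designed drives with $N^2-2$ frequencies~\cite{CHSE}. In the ITS model
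the waveform is fixed, it couples through a single operator, and only
finitely many parameters can be varied.

In this Letter, we prove the conjecture for this model in two precise
senses. At almost any strength, complete flooding is topologically
generic (Theorem~1). At strong modulation, it is approached for almost
every frequency (Theorem~2). The main new step is an arithmetic proof
that the quasienergies obey the noncrossing rule when the period of the
modulation is a large prime.

We take $0\le q<1$ and $-W_p/2\le p<W_p/2$ with periodic boundary
conditions, as in Ref.~\cite{ITS}. There are $N=W_p/h$ momenta
$p\in h\mathbb{Z}$. With the phases
$\theta\in\TT^M=(\mathbb{R}/2\pi\mathbb{Z})^M$, $M\ge1$, one step of the
evolution is
\begin{align}
 U(\theta)&=e^{-i\epsilon f(\theta)G}F,&
 f(\theta)&=\frac1M\sum_{l=1}^M\cos\theta_l,\nonumber\\
 F&=e^{-iT(p)/\hbar}S,& S&=e^{-i\kappa\cos2\pi q}.
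 \label{eq:model}
\end{align}
Here $G=g(p)/\hbar$, and $\kappa=k/(2\pi h)$ for kick strength $k$. The
state after $n$ steps is $\ket{\psi_n}=U_n(\theta)\ket{\psi_0}$, where
\[
 U_n(\theta)=U(\theta+(n-1)\omega)\cdots U(\theta),\qquad U_0=1.
\]
We call $\omega\in\TT^M$ nonresonant if
$2\pi,\omega_1,\dots,\omega_M$ are rationally independent. ITS use
\begin{align}
 T(p)&=\tfrac{s}{2}(p-b)^2\Theta(p-b)+\omega_0(p-b),\nonumber\\
 g(p)&=(p-\tilde b)\,\Theta(p-\tilde b),
 \label{eq:ITS}
\end{align}
with $\Theta(x)=(1+\tanh\beta x)/2$ and $\tilde b>b$. The torus region
$p\le b$ has indicator function $\chi_{\rm T}$ and contains $\NT$
momenta. Its weight is
$\Ptorus_n=\bra{\psi_n}\chi_{\rm T}\ket{\psi_n}$.

We allow any real $T$, and assume two conditions throughout. Let
$S_1=\bra{p+h}S\ket{p}$, and let $\sigma_r$ be the principal minor of $S$
on $r$ consecutive momenta. Neither depends on the position in momentum.

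(A) The function $g$ is positive and strictly increasing for
$p>\tilde b$, and $g\le0$ at the remaining $n_0\ge1$ momenta. Some value
$g(p_*)$ is not a rational linear combination of the values at the other
momenta.

(B) $N\ge3n_0+2|\kappa|/\pi$ and $S_1\sigma_1\cdots\sigma_N\ne0$.

Both hold for the parameters of Ref.~\cite{ITS}, where $N=5000$,
$n_0=30$, and $\kappa=5/\pi$~\cite{note:A,note:B}. Condition (A) permits
$g$ to vanish for all $p\le\tilde b$, in which case the classical tori do
not feel the modulation at all.

The Floquet operator of the equivalent system with $M+1$ degrees of
freedom acts on $L^2(\TT^M;\mathbb{C}^N)$ by
$(K\Psi)(\theta+\omega)=U(\theta)\Psi(\theta)$. A set is called residual
if it contains a countable intersection of open dense sets.

{\it Theorem 1.} Fix $T_0$ and a real linear space $\cO$ of functions of
the momentum that contains $1$ and $p$. For every $\epsilon$ outside a
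countable set, there is a residual set of
$(T,\omega)\in(T_0+\cO)\times\TT^M$ on which $K$ has no eigenvector and
\begin{equation}
 \lim_{n\to\infty}\frac1n\sum_{j<n}\bra{\psi_j}O\ket{\psi_j}
 =\frac{\Tr O}{N}\quad\text{for all }O\in\cO,
 \label{eq:main}
\end{equation}
uniformly in $\theta$ and in the normalized initial state.

Three choices of $\cO$ show the content of this statement. If $\cO$
contains all functions, the time-averaged momentum distribution is
exactly uniform. If $\cO$ is spanned by $1$, $p$, and $\chi_{\rm T}$, we
vary only the rotation number $\omega_0$ and an energy offset of the
torus region, and the time average of $\Ptorus_n$ is exactly $\NT/N$. If
$\cO$ is spanned by $1$ and $p$, we stay within Eq.~\eqref{eq:ITS} up to
an irrelevant constant. The mean momentum then lies at the center of the
phase space, so that the mean torus weight is at most
$(N-1)/[2(N-\NT)]$, about one half.

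To relate Eq.~\eqref{eq:main} to eigenstates, take $O$ traceless and put
\[
 A_n(\theta)=\frac1n\sum_{j<n}U_j(\theta)^\dagger O\,U_j(\theta).
\]
We write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix. Matrix
functions have the inner product
$\langle B,B'\rangle=\int\Tr B^\dagger B'\,d\theta$ and norm
$\|\cdot\|$, where $\int d\theta=1$. By subadditivity,
\[
 \cR\equiv\lim_n\max_\theta|A_n(\theta)|
 =\inf_n\max_\theta|A_n(\theta)|.
\]
Hence $\cR<\eta$ is an open condition on the parameters. For
$O=\chi_{\rm T}-\NT/N\in\cO$, Theorem~1 makes it an open {\em dense}
condition for every $\eta>0$. At any rational frequency in this set,
{\em every} Floquet eigenstate has a period-averaged torus weight within
$\eta$ of $\NT/N$. All eigenstates are then amphibious.

We record one more property of these averages. By the mean ergodic
theorem, $A_n$ converges in $\|\cdot\|$, for every $\omega$, to a
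function $A$ satisfying
\begin{equation}
 A(\theta+\omega)=U(\theta)A(\theta)U(\theta)^\dagger .
 \label{eq:inv}
\end{equation}
Moreover,
$|A_{n\ell}(\theta)|\le n^{-1}\sum_{i<n}|A_\ell(\theta+i\ell\omega)|$.
For nonresonant $\omega$, Weyl's equidistribution theorem therefore gives
\begin{equation}
 \cR\le\int|A_\ell|\,d\theta\ \ \text{for all }\ell,
 \qquad\text{so}\quad \cR\le\|A\|.
 \label{eq:uniform}
\end{equation}

Before proving Theorem~1, we show that no state is protected against
tunneling. Let $\GG$ be the closure of
$\{e^{-ixG}:x\in\mathbb{R}\}$. It is a connected torus. Its characters
are $e^{-ixG}\mapsto e^{-ix\lambda}$, where $\lambda$ runs over the
additive group $\Gamma$ generated by the eigenvalues of $G$.

{\it Lemma 1.} The closed group generated by $\GG$ and
$F^{-1}\GG F=S^{-1}\GG S$ is $U(N)$.

{\it Proof.} Let $\cH_0$ be spanned by the momenta $p\le\tilde b$. We
first show that $S$ maps no nonzero vector of $\cH_0$ into $\cH_0$.
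Otherwise the position representation gives nonzero polynomials
$\phi,\tilde\phi$ of degree less than $n_0$ with
\[
 \tilde\phi(e^{ix})=e^{-i\kappa\cos x}\phi(e^{ix})
\]
at the $N$ points $x=2\pi j/N$. The trigonometric polynomial
$|\tilde\phi|^2-|\phi|^2$ has degree less than $n_0$ and $N$ zeros, so it
vanishes. Thus $\tilde\phi/\phi$ is a phase times a product of $d$
factors $[(z-a_i)/(1-\bar a_iz)]^{\pm1}$ with $|a_i|<1$. Here
$d\le n_0-1-d'$, where $d'$ counts the zeros of $\phi$ on the unit
circle.

Put $\Phi(x)=\arg(\tilde\phi/\phi)(e^{ix})+\kappa\cos x$. Its total
variation is at most $2\pi d+4|\kappa|$. The function
$\Phi'(x)\prod_i|e^{ix}-a_i|^2$ is a trigonometric polynomial of degree
at most $d+1$. It is nonzero, since $S_1\neq0$ implies $\kappa\ne0$ and
$e^{-i\kappa(z+1/z)/2}$ is then not rational. At least $N-d'$ grid points
have $\Phi\in2\pi\mathbb{Z}$. Between two consecutive ones, either
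$\Phi'$ vanishes or $\Phi$ changes by at least $2\pi$. Hence
$N-d'\le(2d+2)+d+2|\kappa|/\pi$, which contradicts (B).

Next, let $Y$ commute with $G$ and $S^{-1}GS$. By (A), both $Y$ and
$Z=SYS^{-1}$ consist of a block on $\cH_0$ and diagonal entries,
$y_p$ and $z_p$, for $p>\tilde b$. Since $\sigma_1S_1\ne0$, the entries
$(p,p)$ and $(p+h,p)$ of $SY=ZS$ give $y_p=z_p=z_{p+h}$. All these
entries thus equal one number $y$. The range of $Y-y$ lies in $\cH_0$,
and $S$ maps it to the range of $Z-y$, also in $\cH_0$. So $Y=y$, and the
two Hermitian generators have no common proper invariant subspace.

Finally, let $\mathfrak g$ be the complexified Lie algebra of the group.
It is closed under adjoints. By (A) and Kronecker's theorem it contains
$\ket{p_*}\bra{p_*}$. Take a maximal subspace $V$ such that
$\ket{v}\bra{v'}\in\mathfrak g$ for all $v,v'\in V$, and let $P_V$ be its
projector. If $V\ne\mathbb{C}^N$, one generator $X$ has
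$X'=(1-P_V)XP_V\ne0$. This is an eigencomponent of $X$ under
$[P_V,\cdot\,]$, so $X'\in\mathfrak g$. Choose $v\in V$ with
$u=X'v\ne0$. Then $\mathfrak g$ contains
$[X',\ket{v}\bra{v'}]=\ket{u}\bra{v'}$, their adjoints, and, by one more
commutator, $\ket{u}\bra{u}$. This contradicts maximality.\fin

We now turn to level crossings. Call $\omega$ {\it admissible} if
$\omega_l=2\pi a_l/Q$, where $Q$ is a sufficiently large prime and no
integer $a_l$ is divisible by $Q$. Such frequencies are dense.

{\it Lemma 2.} There is a countable set $\cE$ such that, for
$\epsilon\notin\cE$ and every admissible $\omega$:
(i) the set $\cZ\subset(T_0+\cO)\times\TT^M$ of pairs $(T,\theta)$ where
$U_Q(\theta)$ has a multiple eigenvalue has codimension at least two;
(ii) for a dense set of $T$, no number is an eigenvalue of $U_Q(\theta)$
for all $\theta$.

{\it Proof.} We begin with an arbitrary modulation, using a rank argument
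familiar from control theory~\cite{Control}. For a word
$D=(D_1,\dots,D_\ell)\in\GG^\ell$ put $W_j=D_jF\cdots D_1F$. A variation
$\delta D_j=X_jD_j$ gives
\begin{equation}
 W_\ell^{-1}\delta W_\ell=\sum_jW_j^{-1}X_jW_j .
 \label{eq:var}
\end{equation}
Let $\mathfrak s(D)\subset su(N)$ be the space of these sums with
$\sum_jX_j=0$, and call $D$ regular if $\mathfrak s(D)=su(N)$. A word
containing a regular block is regular.

Choose a word for which $\dim\mathfrak s(D)$ is maximal. Appending
letters cannot enlarge this space. It therefore contains
$W_\ell^{-1}(W^{-1}iGW-iG)W_\ell$ for the product $W$ of any word. These
products form a semigroup. Its closure is a compact group containing $F$
and $\GG$, which is $U(N)$ by Lemma~1. The differences $W^{-1}iGW-iG$
thus span a nonzero ideal of $su(N)$, and $D$ is regular. Regularity is
open in $F$, and $e^{-iT/\hbar}$ ranges over a compact set. Hence there
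is one length $\ell$ at which regular words exist for every $T$.

For $Q>2\ell$ consider the torus
\[
 \XX=\{D\in\GG^Q:D_1\cdots D_Q=1\}\cong\GG^{Q-1}.
\]
In an irregular word, both of the first two blocks of length $\ell$ are
irregular. Each block then lies in a proper algebraic subset of
$\GG^\ell$, so irregular words have codimension at least two in $\XX$. At
regular words, $D\mapsto W_Q$ is a submersion into $SU(N)F^Q$, where
multiple eigenvalues have codimension three~\cite{vNW}. For each $T$, the
words with degenerate $W_Q$ therefore have codimension at least two.

Replacing $T$ by $T+\nu p$ multiplies $F$ by $\zeta^{p/h}$, with
$\zeta=e^{-2\pi i\nu}$. The degenerate pairs $(D,\zeta)$ form a real
algebraic set of dimension at most $\dim\XX-1$. Neither projection nor
Zariski closure raises the dimension of a semialgebraic set~\cite{BCR}.
Hence there is a nonzero trigonometric polynomial $\Xi_T$ on $\XX$ such
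that
\begin{equation}
 \Xi_T(D)\ne0\ \Longrightarrow\
 W_Q\text{ has simple spectrum for all }\nu .
 \label{eq:Xi}
\end{equation}

We next pass to the cosine modulation. Its word $D(\epsilon,\theta)$ has
letters $e^{-i\epsilon f(\theta+j\omega)G}$, $0\le j<Q$. It lies in $\XX$
because $\sum_jf(\theta+j\omega)=0$. A character $\lambda\in\Gamma^Q$
takes on it the value $e^{-i\epsilon L_\lambda(\theta)}$, where
\begin{equation}
 L_\lambda(\theta)=\frac1M\sum_{l=1}^M{\rm Re}
 \Bigl[e^{i\theta_l}\sum_j\lambda_je^{ij\omega_l}\Bigr].
 \label{eq:char}
\end{equation}
For large primes, $1+z+\dots+z^{Q-1}$ is irreducible over the field
$\mathbb{Q}(\Gamma)$~\cite{note:cyclotomic}. The inner sum thus vanishes
only if all $\lambda_j$ are equal, and such a character is trivial on
$\XX$. For every other character, $L_\lambda$ is a nonconstant analytic
function. By Kronecker's theorem, the curve
$\epsilon\mapsto D(\epsilon,\theta)$ is {\em dense} in $\XX$ for almost
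every $\theta$.

For such $\theta$, the function $\Xi_T(D(\epsilon,\theta))$ is entire in
$\epsilon$ and not identically zero. We put its zeros into $\cE$, for a
countable dense set of these pairs $(T,\theta)$ and for all admissible
$\omega$. If $\epsilon\notin\cE$, Eq.~\eqref{eq:Xi} shows that a dense
family of lines $\nu\mapsto(T+\nu p,\theta)$ misses $\cZ$.

If (i) failed, the analytic set $\cZ$ would contain a piece of
hypersurface. The lines cannot be transverse to it anywhere, since those
meeting it would then fill an open set. So $\cZ$ would contain a segment
of one line, and on that line the discriminant of $U_Q$ would vanish for
all complex $\zeta\ne0$. Order the momenta as $p_1>\dots>p_N$. The trace
of the $r$th exterior power of $U_Q$ is a Laurent polynomial in $\zeta$
with leading term
\[
 (\text{a phase})\times\sigma_r^{\,Q}\,\zeta^{Q(p_1+\dots+p_r)/h}.
\]
By (B) and the Newton polygon, the eigenvalues have the distinct orders
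$|\zeta|^{Qp_r/h}$ as $\zeta\to\infty$. This contradiction proves (i).

For (ii), consider the resultant of the characteristic polynomials of
$W_Q(D)$ and $W_Q(D')$. It is a nonzero trigonometric polynomial on
$\XX^2$, because $W_Q$ covers an open subset of $SU(N)F^Q$. By
Eq.~\eqref{eq:char}, the curve
$(D(\epsilon,\theta),D(\epsilon,\theta'))$ is dense in $\XX^2$ for almost
every $(\theta,\theta')$. We add to $\cE$ the zeros of the resultant on
one such curve, for a countable dense set of $T$ and all admissible
$\omega$.\fin

The idea behind Theorem~1 is now simple. Under a change of $T$, torus
levels and chaotic levels would move at different speeds. At period $Q$,
all levels share a Brillouin zone of width $2\pi/Q$, and they cannot
overtake one another. They must therefore keep exchanging their
character. Dense avoided crossings were discussed for periodic driving in
Ref.~\cite{HKK}. Here Lemma~2 guarantees that the crossings are avoided.

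{\it Proof of Theorem 1.} Let $\epsilon\notin\cE$, and fix a traceless
$O\in\cO$. The map $(T,\omega)\mapsto A^{T,\omega}$ is a pointwise limit
of continuous maps into $L^2$. By Baire's theorem it is continuous at a
residual set of points. Let $(T_*,\omega_*)$ be such a point with
$\omega_*$ nonresonant, and let $A_*$ be the value there. We show that
$A_*=0$. Equation~\eqref{eq:main} then follows from
Eq.~\eqref{eq:uniform}, applied to finitely many $O$.

By Eq.~\eqref{eq:inv} and ergodicity, the ordered eigenvalues
$\alpha=(\alpha_1,\dots,\alpha_N)$ of $A_*(\theta)$ are constant almost
everywhere. Their sum is zero. Suppose that $\alpha\ne0$. Choose $\eta>0$
such that $3\eta$ is less than $|\alpha|$ and less than the distance
between any two distinct rearrangements of $\alpha$. There is $t_0>0$
such that
\begin{equation}
 \|A^{T+t\hbar O,\,\omega}-A_*\|\le\eta\qquad(0\le t\le t_0)
 \label{eq:near}
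\end{equation}
for all $(T,\omega)$ in an open neighborhood of $(T_*,\omega_*)$.

In this neighborhood take an admissible $\omega$, with $Q$ as large as we
please. By Lemma~2 and Sard's theorem we can then choose $T$ so that the
degeneracies of $U_Q$ form a set $\cZ'$ of codimension at least two in
the variables $(t,\theta)$.

The determinant of $U_Q$ is a constant, say $e^{-iE}$. Write the
eigenvalues as $e^{-iE_a}$, with
\[
 E_1\le\dots\le E_N\le E_1+2\pi,\qquad \sum_aE_a=E .
\]
This labeling is unique and continuous, and $|E_a-E/N|\le2\pi$. Off
$\cZ'$, the $E_a$ and the eigenprojectors $P_a(t,\theta)$ are analytic.
For each $t$ the degenerate $\theta$ have measure zero. So the functions
$P_a(t)$ are orthonormal in $L^2$ and, by dominated convergence,
continuous in $t$. Define two vectors in $\mathbb{R}^N$ by
\[
 u_a(t)=\langle P_a(t),A_*\rangle,\quad
 v_a(t)=\langle P_a(t),A^{T+t\hbar O,\,\omega}\rangle .
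\]
Equation~\eqref{eq:near} gives $|u(t)-v(t)|\le\eta$.

The numbers $\Tr P_aU_j^\dagger OU_j$ have period $Q$ in $j$. First-order
perturbation theory thus yields
\[
 \partial_tE_a=\sum_{j=1}^Q\Tr P_aU_j^\dagger OU_j
 =Q\Tr P_aA^{T+t\hbar O,\,\omega}.
\]
For almost every $\theta$ the whole segment $0\le t\le t_0$ misses
$\cZ'$. Integrating over $t$ and $\theta$, we obtain
\begin{equation}
 \Bigl|\int_0^{t_0}v_a(t)\,dt\Bigr|\le\frac{4\pi}{Q}.
 \label{eq:speed}
\end{equation}

On the other hand, we claim that
\begin{equation}
 \Bigl\|A_*-\sum_au_a(t)P_a(t)\Bigr\|\le\eta
 \qquad(0\le t\le t_0).
 \label{eq:claim}
\end{equation}
To see this, we let the phases drift slowly in a direction
$\xi\in\mathbb{R}^M$ with rationally independent components. For almost
every $t$, almost every line $\theta+\mathbb{R}\xi$ misses $\cZ'$. By
continuity it suffices to treat such $t$. Let $B^\delta$ and $U_Q^\delta$
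denote $A$ and $U_Q$ at the frequency $\omega+\delta\xi$.
Equation~\eqref{eq:inv} gives
\begin{equation}
 B^\delta(\theta+Q\delta\xi)
 =U_Q^\delta(\theta)B^\delta(\theta)U_Q^\delta(\theta)^\dagger .
 \label{eq:drift}
\end{equation}
Take a weak limit point $B$ as $\delta\to0$. It obeys
$\|B-A_*\|\le\eta$ and commutes with $U_Q$, so
$B=\sum_aw_a(\theta)P_a$.

Let $\varphi(\theta)$ be smooth and supported away from the degeneracies.
Near its support, the eigenprojectors $P_a^\delta$ of $U_Q^\delta$
converge smoothly to $P_a$. By Eq.~\eqref{eq:drift},
\[
 \langle\varphi P_a^\delta,\,
 B^\delta(\cdot+Q\delta\xi)-B^\delta\rangle=0 .
\]
Move the translation onto $\varphi P_a^\delta$, divide by $Q\delta$, and
take the limit. This gives
$\langle\partial_\xi(\varphi P_a),B\rangle=0$. Since
$\Tr P_{a'}\partial_\xi P_a=0$ for all $a'$, we have
$\int w_a\partial_\xi\varphi\,d\theta=0$. Thus $w_a$ is constant along
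almost every line of direction $\xi$, and so is constant by ergodicity.
Hence $B$ lies in the linear span of the $P_a(t)$. The point of that span
nearest to $A_*$ is $\sum_au_aP_a$, which proves Eq.~\eqref{eq:claim}.

The distance between the ordered spectra of two Hermitian matrices is at
most their Hilbert--Schmidt distance (the Hoffman--Wielandt inequality).
By Eq.~\eqref{eq:claim}, $u(t)$ is therefore within $\eta$ of a
rearrangement $\alpha'$ of $\alpha$. Since $u$ is continuous, $\alpha'$
does not depend on $t$. Thus $|v(t)-\alpha'|\le2\eta$ throughout, and
Eq.~\eqref{eq:speed} gives
\[
 |\alpha|\le2\eta+\frac{4\pi\sqrt N}{Qt_0}.
\]
For large $Q$ this contradicts $|\alpha|>3\eta$. So $A_*=0$.

The absence of eigenvectors follows by a known category
argument~\cite{Category}. At an admissible frequency, $K^Q$ is
multiplication by $U_Q(\theta)$. By analyticity and Lemma~2(ii), it has
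no eigenvector for a dense set of parameters. By Wiener's theorem, $K$
has no eigenvector exactly when
\[
 \inf_n\,n^{-2}\sum_{i,j<n}|\langle\Psi,K^{i-j}\Psi\rangle|^2=0
\]
for a countable dense set of $\Psi$. This is a countable intersection of
open conditions, so it holds on a residual set.\fin

A residual set can have small measure. We next show that strong
modulation floods the tori for almost all frequencies, with no adjustment
of $T$. In this regime the fluctuations are determined as well.

{\it Theorem 2.} Fix $T$. Let $\omega$ be nonresonant, with $\omega_1$
outside a certain countable set. For every continuous function $\Phi$ on
$U(N)$, with Haar mean $\bar\Phi$,
\begin{equation}
 \lim_{\epsilon\to\infty}\limsup_{n\to\infty}\max_\theta
 \Bigl|\frac1n\sum_{j<n}\Phi(U_j(\theta))-\bar\Phi\Bigr|=0 .
 \label{eq:Haar}
\end{equation}
For almost every $\omega$, each traceless observable satisfies
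$\cR\le C(\log\epsilon)^{-1/4}$ for all large $\epsilon$.

In particular, the distribution of $\Ptorus_n$ over time approaches that
of a uniformly random vector. Its density is proportional to
$x^{\NT-1}(1-x)^{N-\NT-1}$. Its mean is $\NT/N$, and its relative
standard deviation is below $\NT^{-1/2}$. The limit depends neither on
the initial torus nor on the tunneling amplitudes.

{\it Proof.} Exclude the countably many $\omega_1$ for which
$e^{i\omega_1}$ is a root of a nonzero polynomial with coefficients in
$\Gamma$. By Eq.~\eqref{eq:char}, the mean over $\theta$ of a character
$\lambda\in\Gamma^\ell\setminus\{0\}$ is the product of Bessel functions
\begin{equation}
 \prod_{l=1}^MJ_0\Bigl(\frac{\epsilon}{M}
 \Bigl|\sum_{j<\ell}\lambda_je^{ij\omega_l}\Bigr|\Bigr),
 \label{eq:Bessel}
\end{equation}
which tends to zero as $\epsilon\to\infty$. For fixed $\ell$, the first
$\ell$ letters of the modulation thus become independent and uniform on
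$\GG$.

By the Peter--Weyl theorem it suffices to treat
$\Sigma_n=\sum_{j<n}\tau(U_j)$ for a nontrivial irreducible unitary
representation $\tau$. Let $\Pi$ project onto the vectors fixed by $\GG$.
The operator norm $\varrho$ of $\Pi\tau(F)\Pi$ is less than one.
Otherwise some nonzero vector would be fixed by both $\GG$ and
$F^{-1}\GG F$, against Lemma~1. The mean of $j\ge1$ independent steps is
$[\Pi\tau(F)]^j$, whose operator norm is at most $\varrho^{j-1}$.
Expanding the square gives
\begin{equation}
 \lim_{\epsilon\to\infty}\int|\Sigma_\ell|^2d\theta
 \le\ell\,\Bigl(1+\frac{2}{1-\varrho}\Bigr)\dim\tau .
 \label{eq:square}
\end{equation}
The argument for Eq.~\eqref{eq:uniform} bounds
$\limsup_n\max_\theta|\Sigma_n|/n$ by
$\ell^{-1}\int|\Sigma_\ell|\,d\theta$. Letting $\epsilon\to\infty$ and
then $\ell\to\infty$ proves Eq.~\eqref{eq:Haar}.

For the rate, let $\tau$ be conjugation on traceless matrices. Then
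$|\Sigma_\ell|^2$ is a sum of at most $C^\ell$ characters, with
coefficients at most $C^\ell$ and all $\lambda_j$ in a fixed finite set.
By Cartan's lemma, a monic polynomial of degree less than $\ell$ has
modulus below $x^\ell$, $x<1$, on a part of the unit circle of length
$O(x)$. Take $x=(2C)^{-\ell}$ and apply the Borel--Cantelli lemma. For
almost every $\omega_1$ and all large $\ell$, every nonzero $\lambda$
that occurs has $|\sum_j\lambda_je^{ij\omega_1}|\ge e^{-C'\ell^2}$. Since
$|J_0(y)|\le\min(1,y^{-1/2})$, the integral in Eq.~\eqref{eq:square}
differs from its limit by at most $e^{C''\ell^2}\epsilon^{-1/2}$.
Choosing $\ell\simeq c\sqrt{\log\epsilon}$ with small $c$ gives
$\cR=O(\ell^{-1/2})$.\fin

So far we have dealt with the recovery of tunneling. Its suppression at
weak modulation is a statement of KAM type, of a kind known from
Refs.~\cite{KAM}. We prove the version needed here, because it shows that
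``residual'' in Theorem~1 cannot in general be replaced by ``of full
measure.''

{\it Theorem 3.} Let $F$ have simple spectrum, with eigenstates
$\ket{a}$. For small $\epsilon>0$ and $\omega$ outside a set of measure
$O(\sqrt\epsilon)$, the operator $K$ has pure point spectrum, and
$|\bra{a}U_n(\theta)\ket{a}|\ge1-C\sqrt\epsilon$ for all $a$, $n$, and
$\theta$.

{\it Proof.} We use geometrically growing scales and the sparseness of
resonances, as Ref.~\cite{CSW} does for monotone potentials. Work in the
basis $\ket{a}$. For $X=\sum_m\hat X(m)e^{im\cdot\theta}$, with
$|m|=\max_l|m_l|$, set
\[
 \|X\|_1=\sum_m|\hat X(m)|,\quad
 \|X\|_*=\sup_m(1+|m|)^{M+2}|\hat X(m)| .
\]
The first norm is submultiplicative, $\|X\|_1\le C\|X\|_*$, and
\begin{equation}
 \|XY\|_*\le C(\|X\|_*\|Y\|_1+\|X\|_1\|Y\|_*).
 \label{eq:tame}
\end{equation}
Hence $\|U-F\|_*\le\gamma^2$ with $\gamma=O(\sqrt\epsilon)$. For a large
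constant $C_0$ put
\[
 \rho_j=\gamma2^{-(M+1)j},\quad r_j=C_0\gamma^22^{-(M+2)j},\quad
 x_j=r_j/\rho_j .
\]
Then $\sum_jx_j=O(\gamma)$. Write $X^+=X(\cdot+\omega)$. Starting from
$B_0=1$ and $\Lambda_0=F$, we construct
\[
 (B_j^+)^{-1}UB_j=\Lambda_j+R_j,\quad
 \|R_j\|_1\le r_j,\quad\|R_j\|_*\le2\gamma^2,
\]
where $\Lambda_j={\rm diag}(z_a)$ is independent of $\theta$.

At step $j$ let $d_{ac}(m)=e^{im\cdot\omega}z_c-z_a$. Discard $\omega$
unless $|d_{ac}(m)|\ge3\rho_j$ for all $a,c$ and $2^{j-1}<|m|\le2^j$.
Step $i$ moves each $z_a$ by at most $r_i$. The conditions imposed so far
thus give $|d_{ac}(m)|\ge2\rho_j$ for $0<|m|\le2^j$. For small $\gamma$,
simplicity of the spectrum gives the same bound for $m=0$, $a\ne c$.

Call $m\ne0$ resonant for $(a,c)$ if $|d_{ac}(m)|<\rho_j$. Two resonant
modes satisfy $|d_{cc}(m-m')|<2\rho_j$. They are therefore more than
$2^j$ apart from each other and from zero. Split $R_j$ into its constant
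diagonal part $R^{\rm d}$, its resonant part $R^{\rm r}$, and the rest
$R^{\rm n}$. The separation gives
$\|R^{\rm r}\|_1\le C\gamma^22^{-(M+2)j}\le r_{j+1}/2$, which fixes
$C_0$.

Define $\hat Y_{ac}=\hat R^{\rm n}_{ac}/d_{ac}$, so that
$\|Y\|_1\le x_j$ and $\|Y\|_*\le2\gamma^2/\rho_j$. With
$B_{j+1}=B_j(1+Y)$ and $\Lambda_{j+1}=\Lambda_j+R^{\rm d}$, we find
\[
 R_{j+1}=(1+Y^+)^{-1}(R^{\rm r}+R_jY-Y^+R^{\rm d}).
\]
By Eq.~\eqref{eq:tame} and the Neumann series,
\[
 \|R_{j+1}-R^{\rm r}\|_1\le Cx_jr_j,\quad
 \|R_{j+1}-R^{\rm r}\|_*\le Cx_j\gamma^2 .
\]
Since $\|R^{\rm r}\|_*\le\|R_j\|_*$, the induction closes. We also get
$\|B_j-1\|_1\le C\gamma$ and $\|B_j\|_*\le C2^{(M+1)j}$, whence
$|m||\hat B_j(m)|\le C2^j$.

In the limit, $UB=B^+\Lambda$ with $\|B-1\|_1\le C\gamma$. The functions
$e^{im\cdot\theta}B\ket{a}$ are a complete set of eigenvectors of $K$, so
$\Lambda$ is unitary. The identity
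$U_n(\theta)=B(\theta+n\omega)\Lambda^nB(\theta)^{-1}$ gives the stated
bound.

It remains to measure the discarded set. Let $\omega$ and
$\omega'=\omega-\Delta$ both reach step $j$, and put $u=B_j\ket{a}$, with
primes referring to $\omega'$. We have $\|(K-z_a)u\|\le Cr_j$ and, by
normality, $\|(K'-z_a')^\dagger u'\|\le Cr_j$. In Fourier space
$K'=e^{im\cdot\Delta}K$. Evaluating $\langle u',K'u\rangle$ in two ways,
with $\langle u',u\rangle=1+O(\gamma)$, gives
\begin{align*}
 |z_a-z_a'|&\le C|\Delta|\sum_{m\ne0}|m||\hat u'(m)||\hat u(m)|+Cr_j\\
 &\le C\gamma2^j|\Delta|+Cr_j .
\end{align*}
Fix $a,c$ and $m$ in the $j$th shell. Vary only a coordinate $\omega_l$
with $|m_l|=|m|$, and divide its range into $2|m|$ equal intervals.
Within one interval,
\[
 |d_{ac}(m)-d'_{ac}(m)|\ge(|m|/\pi-C\gamma2^j)|\Delta|-Cr_j .
\]
The discarded points there have diameter at most $C\rho_j/|m|$. Each $m$
thus removes a measure at most $C\rho_j$, and the total is at most
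$C\sum_j2^{Mj}\rho_j=O(\gamma)$.\fin

We remark on what has not been proved. All statements are at fixed
$\hbar$ and finite $W_p$, and the constants depend on both. Theorem~1
gives no time scale, and it does not decide the behavior at a prescribed
frequency such as the one used in Ref.~\cite{ITS}. Theorems~2 and~3
describe the two ends of the crossover seen there. They neither locate
the transition at $\epsilon\simeq0.227$ nor establish exponential decay.

We have given sufficient conditions for amphibious states in the
modulated kicked rotor, with no random matrix assumption and no external
noise. Under weak modulation, most frequencies preserve the unmodulated
eigenstates, but flooded systems are still generic, and flooding to any
given accuracy holds on an open dense set. Under strong modulation it
extends to almost all frequencies. Both flooding theorems hold already
for $M=1$. In these two senses, amphibious states are common as soon as
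one degree of freedom is added, whether or not the chaotic sea has passed
an Anderson transition.

\begin{thebibliography}{99}
\bibitem{note:A}
In Ref.~\cite{ITS}, $h=0.2$, $\beta=50$, and $p-\tilde b=jh$ with
$-29\le j\le4970$. Thus $g=hj/(1+y^j)$ with $y=e^{-20}$. Since $y$ is
transcendental, a rational relation among these values is an identity of
rational functions of $y$. Only the term $j=4970$ has a pole at
$e^{i\pi/4970}$, so it occurs in no such relation.
\bibitem{note:B}
For $N\ge3$ the product in (B) is nonzero whenever $0<|\kappa|<2$.
Indeed,
${\rm Im}\,S_1=-N^{-1}\sum_j\cos x_j\sin(\kappa\cos x_j)\ne0$, where
$x_j=2\pi j/N$. Also
$\sigma_r=\bra{\Omega}e^{-i\kappa X}\ket{\Omega}$, where $\Omega$ is the
Slater determinant of $r$ consecutive momenta and $X$ is the one-body
operator $\cos2\pi q$. For $r<N$, $X\Omega$ consists of two orthogonal
terms of norm $1/2$, so ${\rm Re}\,\sigma_r\ge1-\kappa^2/4$. Finally,
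$|\sigma_N|=1$. Being entire in $\kappa$, the product has only isolated
zeros.
\bibitem{note:cyclotomic}
The algebraic numbers in the finitely generated field
$\mathbb{Q}(\Gamma)$ form a number field, which contains the coefficients
of any monic factor. All but finitely many primes $Q$ are unramified in
it. For these, Eisenstein's criterion applies after $z\to z+1$.
\end{thebibliography}

\end{document}
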